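\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}
\newcommand{\step}[1]{\smallskip\noindent #1.\,}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title[Seymour-tight digraphs]
  {Seymour-tight digraphs in association schemes\\
   and vertex-transitive cages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Second neighborhood, vertex-transitive digraph, association scheme,
  critical pair, Caccetta-H\"aggkvist conjecture}
\subjclass[2020]{Primary: 05C20; secondary: 05C25, 05E30, 11P70}

\begin{document}
\baselineskip 16pt

\begin{abstract}
We show that in a finite vertex-transitive oriented graph the first and second
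out-neighborhoods have the same size exactly when the graph is a lexicographic
product of empty graphs, regular tournaments, and powers of directed cycles.
This answers a question of Guo, Kang, and Zwaneveld. The classification
extends to Cayley digraphs of infinite groups and to association schemes. It
also determines the vertex-transitive digraphs attaining the
Caccetta-H\"aggkvist bound.
\end{abstract}

\maketitle

\section{Overview of the paper}\label{s:overview}

An \emph{oriented graph} is a digraph with no loops and no cycles of length
two. (All paths, cycles, and distances below are directed.) Write $d_j(v)$ for
the number of vertices at distance exactly $j$ from a vertex $v$. Seymour
conjectured (see \cite{dl}) that every finite oriented graph has a vertex with
$d_2(v)\ge d_1(v)$, and this has recently been proved \cite{oai,bcct}. In a
vertex-transitive digraph the numbers $d_j=d_j(v)$ are independent of $v$, and
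the resulting inequality
\begin{equation}\label{e:seymour}
  d_2\ge d_1
\end{equation}
goes back to Hamidoune \cite{ham}.

Guo, Kang, and Zwaneveld \cite{gkz} call an oriented graph
\emph{Seymour-tight} if $d_2(v)=d_1(v)$ for every $v$. Using Kemperman's
structure theorem \cite{k60}, they determined the Seymour-tight Cayley
digraphs of abelian groups, and they asked whether their description remains
valid for all Cayley digraphs, or even for all vertex-transitive digraphs.
Theorem~\ref{t:vt} answers both questions affirmatively.

Our main result, Theorem~\ref{t:main}, is more general in two respects. It
requires no automorphisms: it is enough that the arcs form a relation of an
association scheme. Also, for a digraph of girth $g$, the same structure is
forced by any one of the equalities $d_j=d_1$ with $2\le j\le g-2$. We make no
attempt to classify Seymour-tight digraphs without such a homogeneity
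assumption.

We give two applications. Theorem~\ref{t:groups} describes the finite subsets
$S$ of an arbitrary group with $S\cap S^{-1}=\est$ and $|S\cup S^2|=2|S|$.
Theorem~\ref{t:cages} settles the case of equality in Hamidoune's theorem that
the Caccetta-H\"aggkvist conjecture holds for vertex-transitive digraphs.

Schemes and the inequalities that we need for them are the subject of
Section~\ref{s:prelim}. In Section~\ref{s:intro} we define elementary digraphs
and review earlier work. The results are stated in Section~\ref{s:summary} and
proved in Section~\ref{s:proofs}. The Appendix contains three examples showing
that the hypotheses cannot be dropped.

\section{Preliminaries: schemes and the Kemperman-Wehn inequality}
\label{s:prelim}

Let $V$ be a non-empty set and $\Delta$ the diagonal of $V\times V$. For
$R,R'\seq V\times V$, $v\in V$, and $X\seq V$ we put
\begin{gather*}
  R(v):=\{w\colon (v,w)\in R\},\qquad R(X):=\bigcup_{x\in X}R(x),\\
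  R^{-1}:=\{(w,v)\colon (v,w)\in R\},\qquad
  RR':=\{(v,w)\colon w\in R'(R(v))\}.
\end{gather*}
By a \emph{scheme} on $V$ we mean a partition of $V\times V$ into non-empty
\emph{basic relations} such that
\begin{itemize}
\item[(S1)] $\Delta$ is basic, and the inverse of a basic relation is basic;
\item[(S2)] for basic $r$ and $s$, the number $|r(u)\cap s(v)|$ is finite and
  depends only on $r$, $s$, and the basic relation containing $(u,v)$;
\item[(S3)] $|r(v)|=|r^{-1}(v)|$ for every basic $r$.
\end{itemize}
For finite $V$ the last condition is automatic, and this is the usual notion
of a (not necessarily commutative) association scheme.

If a group acts transitively on $V$ with finite stabilizers, then its orbits
on $V\times V$ form a scheme. Not every scheme arises in this way. For
instance, every doubly regular tournament defines a scheme, whether or not it
has any non-trivial automorphisms.

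From now on a \emph{relation} is a union of finitely many basic relations.
Unions, intersections, differences, inverses, and products of relations are
relations. The \emph{valency} $|R|:=|R(v)|=|R^{-1}(v)|$ of a relation is
independent of $v$, and it is positive unless $R=\est$. If a relation $H$ is
an equivalence, then the images of the relations $HrH$, with $r$ basic, form a
scheme on $V/H$, called the quotient scheme; see \cite[Chapter~4]{z}.

The model for the estimates of this section is the following theorem.

\begin{known}[Kemperman-Wehn, see \cite{k56}]\label{t:kw}
If $P$ and $Q$ are finite subsets of a group, then every element of $PQ$ has
at least $|P|+|Q|-|PQ|$ representations $pq$ with $p\in P$ and $q\in Q$.
\end{known}

For the orbit schemes just mentioned, Lemmas \ref{l:rect} and \ref{l:source}
below follow from Theorem~\ref{t:kw}. We prove them in general by combining
Kemperman's transform \cite{k56} with the standard device of averaging over an
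equitable partition (cf.~\cite{gkms}).

Fix $o\in V$. The sets $r(o)$ with $r$ basic will be called \emph{cells}. For
$X\seq V$, let $\varphi_X(x)$ be the density of $X$ in the cell containing
$x$. The \emph{type} of a pair $(y,x)$ is the triple of basic relations
containing $(o,y)$, $(o,x)$, and $(y,x)$. By (S2), each coordinate of a random
pair of a given type is uniformly distributed in its cell. Hence
\begin{equation}\label{e:avg}
  \begin{gathered}
  \text{if }\varphi_Y(y)+\varphi_X(x)>1,\text{ then $Y\times X$ contains}\\
  \text{a pair of the same type as $(y,x)$.}
  \end{gathered}
\end{equation}

A \emph{rectangle} of a relation $M$, pointed at $o$, is a pair of sets
$(Y,X)$ with $Y\times X\seq M$ and $Y\cap X=\{o\}$. Suppose that $P$ and $Q$
are relations with $P^{-1}\cap Q=\Delta$, and write $Y_w:=P^{-1}(w)$ and
$X_w:=Q(w)$. Then $(Y_w,X_w)$ is a rectangle of $PQ$ pointed at $w$. If
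$(u,v)\in P\cap Q$ and $u\ne v$, then $u\in Y_v\stm X_v$ and
$v\in X_u\stm Y_u$. It follows that
\begin{equation}\label{e:transform}
  (Y_u\cup Y_v,\,X_u\cap X_v)\quad\text{and}\quad(Y_u\cap Y_v,\,X_u\cup X_v)
\end{equation}
are rectangles of $PQ$, pointed at $v$ and at $u$, respectively.

\begin{lemma}\label{l:rect}
Every rectangle $(Y,X)$ of a relation $M$ satisfies $|Y|+|X|\le|M|+1$. In
particular, $|PQ|\ge|P|+|Q|-1$ for any relations $P,Q$ with
$P^{-1}\cap Q=\Delta$.
\end{lemma}

\begin{proof}
Both sides of a rectangle have at most $|M|$ elements. Choose a rectangle
$(Y,X)$ of $M$ with $|Y|+|X|$ as large as possible and, subject to this, with
$|X|$ as small as possible. Let it be pointed at $o$, and for $0<\theta<1$ put
  $$ Y^\theta:=\{y\colon\varphi_Y(y)>\theta\},\qquad
     X^\theta:=\{x\colon\varphi_X(x)>1-\theta\}. $$
Both sets contain $o$. By \eqref{e:avg}, any $(y,x)\in Y^\theta\times X^\theta$
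has the type of a pair from $Y\times X$. Thus $(y,x)\in M$, and $y=x$ is
possible only if $y=o$. So $(Y^\theta,X^\theta)$ is a rectangle of $M$. The
integrals of $|Y^\theta|$ and $|X^\theta|$ over $\theta$ are $|Y|$ and $|X|$,
and therefore almost all these rectangles are extremal too.

We may thus assume that $Y$ and $X$ are unions of cells, say $Y=P^{-1}(o)$ and
$X=Q(o)$ for relations $P$ and $Q$. Then $P^{-1}\cap Q=\Delta$. By (S2) the
same types occur at every base point, so that $PQ\seq M$.

Suppose that $P\cap Q$ contains a pair $(u,v)$ with $u\ne v$. The sizes of the
four sets in \eqref{e:transform} add up to $2(|Y|+|X|)$, so both rectangles
attain the maximum. However, $|X_u\cap X_v|<|X|$, contrary to our choice.
Hence $P\cap Q=\Delta$, and $|M|\ge|P\cup Q|=|Y|+|X|-1$.
\end{proof}

Given a relation $R\supseteq\Delta$, we say that $o$ is an \emph{$R$-source}
of a set $X$ if $X\cap R^{-1}(o)=\{o\}$.

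\begin{lemma}\label{l:source}
If a finite set $X$ has an $R$-source, then $|R(X)|\ge|X|+|R|-1$.
\end{lemma}

\begin{proof}
Form the cells at the source $o$. For $0<\theta<1$, the set
$\{x\colon\varphi_X(x)>\theta\}$ equals $P(o)$ for a relation $P$ with
$P\cap R^{-1}=\Delta$. Applying \eqref{e:avg} to $X$ and $V\stm R(X)$, we get
$\varphi_{R(X)}(z)\ge\varphi_X(x)$ whenever $(x,z)\in R$. Consequently, by
Lemma~\ref{l:rect},
  $$ |\{z\colon\varphi_{R(X)}(z)>\theta\}|\ge|PR|
                            \ge|\{x\colon\varphi_X(x)>\theta\}|+|R|-1. $$
Integration over $\theta$ gives the result.
\end{proof}

We call a pair of relations $(P,Q)$ \emph{critical} if $P^{-1}\cap Q=\Delta$
and $|PQ|=|P|+|Q|-1$.

\begin{lemma}\label{l:exchange}
If $(P,Q)$ is critical and $(u,v)\in P\cap Q$, then
  $$ |P^{-1}(u)\stm P^{-1}(v)|=|Q(u)\stm Q(v)|. $$
\end{lemma}

\begin{proof}
Assume that $u\ne v$, and denote the two sides by $\alpha$ and $\beta$. The
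rectangles \eqref{e:transform} have total sizes $|P|+|Q|+\alpha-\beta$ and
$|P|+|Q|-\alpha+\beta$. By Lemma~\ref{l:rect}, neither exceeds $|P|+|Q|$.
\end{proof}

\section{Introduction: elementary digraphs and earlier results}\label{s:intro}

A \emph{digraph in a scheme} is a loopless digraph $D$ on $V$ whose arcs form
a relation. Finite vertex-transitive digraphs are examples, and so are Cayley
digraphs of arbitrary groups with finite connection sets. We write $u\to v$
for an arc, and reserve the letter $B$ for the union of $\Delta$ and the set
of arcs. Thus $d_j=|B^j|-|B^{j-1}|$, and all in-degrees and out-degrees equal
$d:=d_1$. The \emph{girth} $g$ is the length of a shortest cycle, or $\infty$
if there are no cycles. By a \emph{component} we mean a weakly connected
component.

If $j<g$, then $o$ is a $B$-source of $B^{j-1}(o)$. Lemma~\ref{l:source}
therefore gives the following extension of \eqref{e:seymour}:
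\begin{equation}\label{e:spheres}
  d_j\ge d\qquad(1\le j<g).
\end{equation}

For $1\le k<\ell/2$, let $C_\ell^k$ be the Cayley digraph of $\Z/\ell\Z$ with
connection set $\{1,\dots,k\}$. We allow $\ell=\infty$, in which case the
group is $\Z$. An oriented graph will be called \emph{elementary} if it is of
one of the following types:
\begin{itemize}
\item[(I)] a digraph with no arcs;
\item[(II)] a finite regular tournament;
\item[(III)] a digraph $C_\ell^k$.
\end{itemize}
In an elementary digraph, equality holds in \eqref{e:spheres} at every vertex
and for every $j<g$. For type (II) this is because a regular tournament with
more than one vertex has diameter $2$ and girth $3$; for type (III), because
$j<g$ means that $jk<\ell$.

A set $U$ of vertices is a \emph{module} if every vertex outside $U$ sends
arcs to all or none of $U$, and receives arcs from all or none of $U$. Suppose
that the vertices of a digraph $D$ of girth $g$ are partitioned into modules
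of the same finite size $h$. Contracting the modules, we obtain the
\emph{quotient} $Q$. It is isomorphic to an induced subdigraph of $D$, so its
girth is at least $g$. A path of length less than $g$ cannot leave a module of
the partition and return to it. Hence, for a vertex $v$ in the module $U$,
\begin{equation}\label{e:lex}
  d_j^{\,D}(v)=h\,d_j^{\,Q}(U)+d_j^{\,D|U}(v)\qquad(1\le j<g),
\end{equation}
where $D|U$ is the digraph induced on $U$.

If the modules of a partition all induce copies of the same digraph $K$, then
$D$ is the \emph{lexicographic product} $Q[K]$. As observed in \cite{gkz},
formula \eqref{e:lex} shows that such products preserve Seymour-tightness. For
abelian groups there is a converse.

\begin{known}[Guo, Kang, and Zwaneveld \cite{gkz}]\label{t:gkz}
A Seymour-tight Cayley digraph of a finite abelian group is an iterated
lexicographic product of elementary digraphs.
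\end{known}

Kemperman's structure theorem, on which the proof rests, is confined to
abelian groups. DeVos \cite{dv} has described the finite sets with
$|PQ|<|P|+|Q|$ in arbitrary groups; his list is considerably more involved and
includes dihedral and sporadic configurations. Minimum cuts in
vertex-transitive digraphs are studied by Hamidoune, Llad\'o, and L\'opez
\cite{hll}. We use none of these classifications, nor the proofs of Seymour's
conjecture.

Behzad, Chartrand, and Wall \cite{bcw} conjectured that a $d$-regular digraph
of girth $g$ has at least $d(g-1)+1$ vertices. Caccetta and H\"aggkvist
\cite{ch} conjectured the same for digraphs of minimum out-degree $d$. In the
presence of symmetry the bound is known.

\begin{known}[Hamidoune \cite{ham}]\label{t:ham}
A finite vertex-transitive digraph of degree $d\ge1$ and girth $g$ has at
least $d(g-1)+1$ vertices.
\end{known}

The bound is attained by the digraphs $C_{k(g-1)+1}^k$ and, following Bondy
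\cite{bondy}, by their lexicographic products.

Finally, we need one fact about \emph{quasi-transitive} digraphs, those in
which the two ends of every path of length two are adjacent.

\begin{known}[Bang-Jensen and Huang \cite{bjh}]\label{t:bjh}
If a finite, strongly connected, quasi-transitive digraph has at least two
vertices, then the complement of its underlying graph is disconnected.
\end{known}

\section{Summary of results}\label{s:summary}

We begin with the extension of Theorem~\ref{t:gkz} asked for in \cite{gkz}.

\begin{theorem}\label{t:vt}
Let $D$ be an oriented graph which is either finite and vertex-transitive, or
a Cayley digraph of finite degree of an arbitrary group. Then $D$ is
Seymour-tight if and only if it is an iterated lexicographic product of
vertex-transitive elementary digraphs.
\end{theorem}

In a general scheme, different modules of a partition need not induce
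isomorphic digraphs, so we use a chain of partitions instead of a product. An
\emph{elementary series} of a digraph $D$ in a scheme is a chain of
equivalences
  $$ \Delta=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_m\qquad(m\ge0) $$
on $V$, each a union of basic relations, such that
\begin{itemize}
\item[(i)] the classes of every $H_i$ are modules, and those of $H_m$ are the
  components of $D$;
\item[(ii)] for $1\le i\le m$ and every class $U$ of $H_i$, the quotient of
  $D|U$ by the classes of $H_{i-1}$ is elementary.
\end{itemize}
The quotients in (ii) are the \emph{factors} of the series. Since degrees are
finite, no arc enters or leaves an infinite module. Therefore only $H_m$ can
have infinite classes.

\begin{theorem}\label{t:main}
Let $D$ be a digraph of degree $d$ and girth $g\ge3$ in a scheme, and suppose
that $j=2$ or $3\le j\le g-2$. Then $d_j=d$ if and only if $D$ has an
elementary series. In this case $d_i=d$ for all $1\le i<g$.
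\end{theorem}

For Cayley digraphs, Theorem~\ref{t:main} becomes an inverse theorem for
product sets.

\begin{theorem}\label{t:groups}
Let $S$ be a finite subset of a group, with $S\cap S^{-1}=\est$. Then
$|S\cup S^2|=2|S|$ if and only if there are subgroups
$\{1\}=G_0<G_1<\dots<G_m=\langle S\rangle$ such that each of the sets
$S_i:=S\cap(G_i\stm G_{i-1})$ satisfies one of the following:
\begin{itemize}
\item[(i)] $S_i=\est$;
\item[(ii)] $G_{i-1}S_iG_{i-1}=S_i$ and $S_i\cup S_i^{-1}=G_i\stm G_{i-1}$;
\item[(iii)] $G_{i-1}$ is normal in $G_i$ and
  $S_i=\{x,x^2,\dots,x^k\}G_{i-1}$, where $xG_{i-1}$ generates $G_i/G_{i-1}$
  and has order (possibly infinite) greater than $2k$.
\end{itemize}
\end{theorem}

Our last result shows that the known examples are the only ones attaining the
bound of Theorem~\ref{t:ham}. We leave out the case $g=3$, where equality just
means that the digraph is a tournament.

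\begin{theorem}\label{t:cages}
Let $D$ be a digraph of degree $d\ge1$ and girth $g\ge4$ in a scheme on
$n<\infty$ points. If $n\le d(g-1)+g-3$, then $D$ has an elementary series.
Moreover, $n=d(g-1)+1$ if and only if $D$ has an elementary series with all
factors of the form $C_{k(g-1)+1}^k$.

In particular, the vertex-transitive digraphs of degree $d$ and girth $g$ on
$d(g-1)+1$ vertices are precisely those iterated lexicographic products of the
digraphs $C_{k(g-1)+1}^k$ which have degree $d$.
\end{theorem}

\section{Proofs}\label{s:proofs}

Theorem~\ref{t:main} will follow by induction from the next statement.

\begin{proposition}\label{p:step}
Let $D$ and $j$ be as in Theorem~\ref{t:main}, and suppose that $d_j=d\ge1$.
Then there is a relation $H$ which is an equivalence and has the following
properties:
\begin{itemize}
\item[(i)] the classes of $H$ are modules, and some arc joins two different
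  classes;
\item[(ii)] if $H=\Delta$, then every component of $D$ is elementary.
\end{itemize}
\end{proposition}

\begin{proof}
Put $A:=B^{j-1}$. Let $E$ consist of $\Delta$ and of the arcs which lie in no
cycle of length three:
  $$ E:=\Delta\cup\{(u,v)\in B\colon (v,u)\notin B^2\}. $$
Write $e:=|E|-1$. We have $E\seq B\seq A$, and $E=B$ if $j\ge3$.

We claim that
\begin{equation}\label{e:critical}
  \text{the pairs $(A,B)$, $(B,A)$, and $(A,E)$ are critical.}
\end{equation}
For the first two pairs this follows from $j<g$ and $d_j=d$. The third needs
an argument only if $j=2$, when $A=B$. Suppose that $(x,y)\in B$,
$(y,z)\in E$, and $(z,x)\in B$. Then $(z,y)\in B^2$, so that $y=z$, and hence
$x=z$. Thus $BE\cap B^{-1}=\Delta$. It follows that $BE$ and
$B^{-1}\stm E^{-1}$ are disjoint subsets of $B^2$, which gives
  $$ |BE|\le(2d+1)-(d-e)=|B|+|E|-1. $$
The reverse inequality is supplied by Lemma~\ref{l:rect}, and
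\eqref{e:critical} is proved.

The rest of the argument depends on whether $e$ vanishes.

\step{1} Suppose that $e=0$. Then $j=2$ and $B^{-1}\seq B^2$, and a comparison
of valencies shows that $B^2=B\cup B^{-1}$. In particular, $D$ is
quasi-transitive and $B^2$ is symmetric.

If $x_0\to\dots\to x_4$ were a shortest path, we would have $x_2\to x_0$ and
$x_4\to x_2$. Then $(x_4,x_0)$, and with it $(x_0,x_4)$, would lie in $B^2$,
which is absurd. So $B^3(u)$ is the set of all vertices reachable from $u$. For
$v\in B^3(u)$ we get $B^3(v)\seq B^3(u)$, and these two sets have the same
size. Hence the components of $D$ are finite and strongly connected.

Let $H$ be the equivalence generated by the pairs of non-adjacent vertices
lying in the same component. It is a power of the relation
$\Delta\cup(B^3\stm B^2)$, and so is a relation. By Theorem~\ref{t:bjh}, each
component contains at least two classes, and any two vertices from different
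classes of a component are adjacent.

If $x$ and $y$ are non-adjacent and $z$ is adjacent to both, then by
quasi-transitivity the two arcs either both leave $z$ or both enter $z$.
Therefore the classes are modules. Finally, if $H=\Delta$, then the components
are regular tournaments.

\step{2} From now on $e\ge1$. We first find a cyclic structure in $E$, and
then transfer it to $D$. Write $N(v):=E(v)\stm\{v\}$, and let
  $$ T:=\{(u,v)\colon N(u)=N(v)\}. $$
This equivalence is contained in $EE^{-1}$ and is defined by the condition
$|N(u)\cap N(v)|=e$, so it is a relation. Until the end of the proof a
\emph{class} is a class of $T$, and $h:=|T|$ is the common size of the
classes. For a class $U$, the common value of $N(u)$ with $u\in U$ is denoted
by $N(U)$; note that $N(U)\cap U=\est$.

\step{2.1} We show that there are vertices $o$ and $y$ with
\begin{equation}\label{e:succ}
  y\in N(o)\quad\text{and}\quad N(o)\seq T(y)\cup N(y).
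\end{equation}
The argument is a rooted version of the method of atoms; cf.~\cite{ham}.

Call a finite set $X$ \emph{tight at} $o$ if $o$ is an $E$-source of $X$ and
$|E(X)|=|X|+e$. Let $X'$ be the set of vertices reachable from $o$ by an
$E$-path inside such a set $X$. Then $E(X')\stm X'\seq E(X)\stm X$, so $X'$ is
tight at $o$ by Lemma~\ref{l:source}. We call $X'$ the \emph{rooted part} of
$X$, and say that $X$ is \emph{rooted} if $X'=X$.

By \eqref{e:critical}, the set $A(v)$ is tight at $v$ for every $v$, and its
rooted part contains $E(v)$. We can therefore choose a vertex $o$ and a set
$Y$, rooted and tight at $o$, so that $|Y|$ is as small as possible subject to
$|Y|\ge2$.

Take any $y\in Y\cap N(o)$ and put $Z:=A(y)$. There is no path of length at
most $j$ from $y$ to $o$: for $j=2$ this is the definition of $E$, and for
$j\ge3$ it follows from $g\ge j+2$. Hence $o\notin Z$, and $o$ is an
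$E$-source of $Y\cup Z$. Also, $y$ is an $E$-source of $Y\cap Z$. Since
  $$ |E(Y\cup Z)|+|E(Y\cap Z)|\le|E(Y)|+|E(Z)|=|Y\cup Z|+|Y\cap Z|+2e, $$
Lemma~\ref{l:source} shows that $Y\cap Z$ is tight at $y$. Its rooted part
misses $o$, so it is smaller than $Y$ and must equal $\{y\}$. As $E(y)\seq Z$,
we conclude that $N(y)\cap Y=\est$.

Since $Y$ is rooted, it follows that $Y\stm\{o\}\seq N(o)$. For each
$y\in Y\stm\{o\}$ we have $N(y)\seq E(Y)\stm Y$, and both sets have $e$
elements, so they coincide. Thus $Y\stm\{o\}$ lies in one class. Now
\eqref{e:succ} follows from $N(o)\seq E(Y)\stm\{o\}$.

\step{2.2} By (S2), the pairs $(o,y)$ satisfying \eqref{e:succ} form a
relation $R$, and we have shown that it is non-empty. Hence for \emph{every}
class $U$ there is a class $U'$ with
  $$ N(U)\cap U'\ne\est\quad\text{and}\quad N(U)\seq U'\cup N(U'). $$
This class is unique. Indeed, if $U''$ were another one, then any
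$y'\in N(U)\cap U'$ and $y''\in N(U)\cap U''$ would form a cycle of length
two. We write $U'=\sigma U$, and note that $\sigma U\ne U$.

The relation $\Sigma:=RT$ satisfies $\Sigma(u)=\sigma U$ for $u\in U$, so its
valency is $h$. The set $\Sigma^{-1}(v)$ is the union of the classes which
$\sigma$ maps to $T(v)$, and it also has $h$ elements. Therefore $\sigma$ is a
permutation of the classes. For $i\ge1$, the equality $\sigma^iU=U$ is
equivalent to $\Delta\seq\Sigma^i$, so all orbits of $\sigma$ have the same
length $\ell\le\infty$.

Furthermore,
\begin{equation}\label{e:full}
  \text{if $1\le i<\ell$ and $E\cap\Sigma^i\ne\est$, then $\Sigma^i\seq E$.}
\end{equation}
Indeed, the relation $E\cap\Sigma^i$ has positive valency, so every
$v\in\sigma^iU$ lies in $N(u)=N(U)$ for some $u\in U$. In particular,
$\Sigma\seq E$. As there are no cycles of length two, this implies $\ell\ge3$.

\step{2.3} We next prove that for every class $U$ and every vertex
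$w\notin U\cup\sigma U$,
\begin{align}
  u\to w\ \text{for some }u\in U\ &\Longrightarrow\
         v\to w\ \text{for all }v\in\sigma U,\label{e:forward}\\
  w\to v\ \text{for some }v\in\sigma U\ &\Longrightarrow\
         w\to u\ \text{for all }u\in U.\label{e:backward}
\end{align}

Fix arbitrary $u\in U$ and $v\in\sigma U$, and put
$W:=\{u\}\cup(\sigma U\stm\{v\})$. By 2.2 we have $E(u)\stm E(v)=W$. Applying
Lemma~\ref{l:exchange} to $(A,B)$ and then to $(A,E)$, we get
\begin{equation}\label{e:out}
  |B(u)\stm B(v)|=|A^{-1}(u)\stm A^{-1}(v)|=|W|=h.
\end{equation}

We also have $|A(u)\stm A(v)|\le h$. For $j=2$ this is \eqref{e:out}. For
$j\ge3$ we have $B=E$, so a non-trivial path from $u$ steps first into $N(v)$
or into $\sigma U$. In the latter case its second step, if there is one, leads
into $N(\sigma U)=N(v)$. This shows that $A(u)\stm A(v)\seq W$. Now
Lemma~\ref{l:exchange} for the pair $(B,A)$ gives
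\begin{equation}\label{e:in}
  |B^{-1}(v)\stm B^{-1}(u)|=|B^{-1}(u)\stm B^{-1}(v)|\le h.
\end{equation}

All arcs from $U$ to $\sigma U$ are present, and so there are none in the
opposite direction. Therefore
\begin{align*}
  B(u)\stm B(v)&\supseteq(B(u)\cap U)\cup(\sigma U\stm B(v)),\\
  B^{-1}(v)\stm B^{-1}(u)
       &\supseteq(B^{-1}(v)\cap\sigma U)\cup(U\stm B^{-1}(u)).
\end{align*}
With $c:=|B\cap T|$, each right-hand side has $c+(h-c)=h$ elements. By
\eqref{e:out} and \eqref{e:in}, both inclusions are equalities. Thus both
left-hand sides lie in $U\cup\sigma U$, which proves \eqref{e:forward} and
\eqref{e:backward}.

\step{2.4} Let us call the union of the classes in an orbit of $\sigma$ a
\emph{ring}. Suppose that a vertex $w$ outside a ring receives an arc from one
of its classes $U$. By \eqref{e:forward}, it receives arcs from all vertices
of $\sigma U,\sigma^2U,\dots$. Hence $\ell$ is finite, and $w$ receives arcs
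from the whole ring. In the same way, \eqref{e:backward} shows that if $w$
sends an arc to the ring, then $\ell$ is finite and $w$ sends arcs to the
whole ring.

Consequently, if some arc joins two different rings, then the equivalence
  $$ H:=T\cup\Sigma\cup\dots\cup\Sigma^{\ell-1}\ne\Delta $$
has the required properties.

\step{2.5} It remains to consider the case where the rings are the components
of $D$. Let $b$ be the largest integer with $1\le b<\ell$ and
$B\cap\Sigma^b\ne\est$, and put $t:=|B\cap\Sigma^b|$. Fix a class $U_0$ and
write $U_i:=\sigma^iU_0$. Every $w\in U_0$ has $t\ge1$ out-neighbors in $U_b$.
Repeated use of \eqref{e:backward} then shows that $w$ sends arcs to all
vertices of $U_{b-1},\dots,U_1$. Thus $\Sigma^i\seq B$ for $1\le i<b$, and
\begin{equation}\label{e:degree}
  d=(c-1)+(b-1)h+t.
\end{equation}

We claim that $t=h$. If $b=1$ or $j\ge3$, this follows from \eqref{e:full}, so
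let $b\ge2$ and $j=2$.

First, $\ell>2b+1$. Otherwise we could write $\ell-1=i_1+i_2$ with
$1\le i_1,i_2\le b$. There would then be a path of length two from a vertex
$v\in U_1$, through $U_{1+i_1}$, to a vertex $u\in U_0$. This contradicts
$(u,v)\in\Sigma\seq E$.

The classes $U_0,\dots,U_{2b}$ are therefore distinct. For $w\in U_0$, we
count the elements of $B^2(w)$ in each of them.
\begin{itemize}
\item In $U_0$ there are at least $|(B\cap T)^2|\ge2c-1$, by
  Lemma~\ref{l:rect}.
\item The classes $U_1,\dots,U_{b-1}$ lie in $B(w)$. Every vertex of
  $U_b,\dots,U_{2b-1}$ has an in-neighbor in $U_{b-1}$, so these classes lie
  in $B^2(w)$.
\item In $U_{2b}$ there are at least $t$, since an out-neighbor of $w$ in
  $U_b$ has $t$ out-neighbors there.
\end{itemize}
Hence
  $$ 2d+1=|B^2|\ge(2c-1)+(2b-1)h+t. $$
Substituting \eqref{e:degree}, we obtain $t\ge h$, as claimed.

We have shown that $B\stm T=\Sigma\cup\dots\cup\Sigma^b$. So the classes are
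modules, and the quotient of each component by its classes is $C_\ell^b$; here
$2b<\ell$ because $D$ has no cycles of length two. Thus $H:=T$ satisfies (i)
and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $D$ has an elementary series. Its factors have girth at least
$g$, so each of them satisfies $d_i=d_1$ for $1\le i<g$. Applying
\eqref{e:lex} successively to the classes of $H_1,\dots,H_m$, we get the same
equalities for $D$.

We prove the converse by induction on $d$. If $d=0$, take $m=0$. Otherwise,
let $H$ be given by Proposition~\ref{p:step}. If $H=\Delta$, then the
components of $D$ are elementary and we take $m=1$. (The equivalence defined
by the components is a union of powers of $B\cup B^{-1}$, hence of basic
relations.)

Suppose that $h:=|H|\ge2$. Let $Q$ be the quotient of $D$ by $H$, which is a
digraph in the quotient scheme. Let $K$ be the digraph on $V$ formed by the
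arcs of $D$ lying in $H$; it is a digraph in the original scheme. Both have
girth at least $g$, and by \eqref{e:lex},
  $$ d=h\,d_1^{\,Q}+d_1^{\,K},\qquad d_j=h\,d_j^{\,Q}+d_j^{\,K}. $$
Since $d_1^{\,Q}\ge1$, both $Q$ and $K$ have degree less than $d$. From
$d_j=d$ and \eqref{e:spheres} we get $d_j^{\,Q}=d_1^{\,Q}$ and
$d_j^{\,K}=d_1^{\,K}$. Thus $Q$ and $K$ have elementary series.

The series of $K$ ends with the components of $K$. These lie within classes of
$H$, and no arc of $D$ joins two of them in the same class. The series of $Q$
lifts to a chain on $V$ which begins with $H$ and, as $d_1^{\,Q}\ge1$, ends
with the components of $D$. We concatenate the two chains. At the junction
there is either a repetition, which we delete, or a step with factors of
type~(I). All classes in the resulting chain are modules of $D$, because a
module of a module is a module, and so is the preimage of a module of $Q$.
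This is the required series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vt}]
Sufficiency follows from \eqref{e:lex}, applied within each component. For
necessity, let $G$ be a transitive group of automorphisms of $D$ with finite
stabilizers. Apply Theorem~\ref{t:main} with $j=2$ to the scheme of orbits of
$G$ on pairs, and append $V\times V$ to the resulting series if $D$ is
disconnected.

Every $H_i$ is invariant under $G$. Hence all classes of $H_i$ induce copies
of the same digraph $D_i$, and all factors at the $i$th step are copies of the
same vertex-transitive elementary digraph $F_i$. Since the classes of
$H_{i-1}$ are modules, $D_i\cong F_i[D_{i-1}]$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:groups}]
Let $G:=\langle S\rangle$. The sets $\{(x,xa)\colon x\in G\}$ with $a\in G$
form a scheme, and the Cayley digraph with arcs $(x,xs)$, $s\in S$, is an
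oriented graph in it. As $1\notin S\cup S^2$, the equality $|S\cup S^2|=2|S|$
says that $d_2=d_1$.

An equivalence is a union of basic relations exactly when its classes are the
left cosets of a subgroup $L$. These cosets are modules exactly when $S\stm L$
is a union of double cosets of $L$. So the elementary series correspond to the
chains of subgroups for which $G_{i-1}S_iG_{i-1}=S_i$ and the digraph defined
by $S_i$ on the coset space $G_i/G_{i-1}$ is elementary, for all $i$.

Types (I) and (II) correspond to (i) and (ii), and (iii) clearly gives type
(III). Conversely, in $C_\ell^k$ the vertex $v+1$ is the only out-neighbor of
$v$ which sends arcs to all the other out-neighbors. So every automorphism of
$C_\ell^k$ is a translation. For a factor of type (III), the group $G_i$
therefore acts on the coset space as the full group of translations. The
stabilizer $G_{i-1}$ is then the kernel of this action, and (iii) follows.
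\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cages}]
We have $n\ge1+d_1+\dots+d_{g-1}$. If $D$ has no elementary series, then by
\eqref{e:spheres} and Theorem~\ref{t:main} each of the $g-3$ numbers
$d_2,\dots,d_{g-2}$ exceeds $d$. Hence $n\ge d(g-1)+g-2$. This proves the
first assertion, which applies in particular when $n=d(g-1)+1$.

Now take an elementary series of $D$, and append $V\times V$ to it if $D$ is
disconnected. Let $n_i\ge2$ and $k_i$ be the order and the degree of the
factors at the $i$th step. Then $n=\prod_in_i$ and
$d=\sum_ik_i\,n_1\dotsm n_{i-1}$, whence
  $$ n-1-d(g-1)=\sum_i\bigl(n_i-1-k_i(g-1)\bigr)\,n_1\dotsm n_{i-1}. $$
Every factor has girth at least $g\ge4$, so none is of type (II). A factor of
type (I) gives a positive summand. A factor of type (III) has $n_i>k_i(g-1)$
and gives a non-negative summand. Thus the sum vanishes if and only if every
factor is of the form $C_{k(g-1)+1}^k$.

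For vertex-transitive $D$, the series turns into a lexicographic product as in
the proof of Theorem~\ref{t:vt}. Conversely, a lexicographic product of
digraphs $C_{k(g-1)+1}^k$ is vertex-transitive and has girth $g$, and the last
identity shows that it attains the bound.
\end{proof}

\section*{Appendix: On the hypotheses of Theorems \ref{t:vt} and \ref{t:main}}

For $j\ge3$, the condition $j\le g-2$ cannot be relaxed to $j\le g-1$. The
Cayley digraph of $\Z/8\Z$ with connection set $\{1,3\}$ has girth $4$, and
its spheres around $0$ are $\{1,3\}$, $\{2,4,6\}$, and $\{5,7\}$. Here
$d_3=d$, but $d_2>d$, so there is no elementary series.

Vertex-transitivity in Theorem~\ref{t:vt} cannot be replaced by regularity.
Replace the vertices of $C_6^2$ by independent sets of sizes $1$ and $2$
alternately. The result is a Seymour-tight digraph on nine vertices with all
in-degrees and out-degrees equal to $3$. Exactly three of its vertices share
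their out-neighborhood with no other vertex, so it is not vertex-transitive.
On the other hand, every lexicographic product of elementary digraphs with
nine vertices and degree $3$ is vertex-transitive.

Finally, Theorem~\ref{t:vt} does not extend to all infinite, locally finite,
vertex-transitive digraphs. Orient the edges of the infinite cubic tree
towards a fixed end. This digraph is vertex-transitive and has $d_1=d_2=1$.
Its in-degree is $2$, so it violates (S3), and it is not a lexicographic
product of elementary digraphs.

\end{document}
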